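\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,a4wide}

\def\R{\mathbb{R}}
\def\Ac{\mathcal{A}}
\def\Bc{\mathcal{B}}
\def\Cc{\mathcal{C}}
\def\Ec{\mathcal{E}}
\def\Kc{\mathcal{K}}
\def\Nc{\mathcal{N}}
\def\Oc{\mathcal{O}}
\def\Tc{\mathcal{T}}
\def\Uc{\mathcal{U}}
\def\bU{\bar{U}}
\def\te{\tilde{e}}
\def\tj{\tilde{\jmath}}
\def\one{\mathbf{1}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{rema}{Remark}

\title{Global stabilization of a hydraulic jump using a downstream feedback law.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Saint-Venant equations in a bounded channel fed by a supercritical stream. For a
hydraulic jump of any height and position, we give a static feedback law which makes it globally
exponentially stable among all bounded entropy solutions. The law acts only at the downstream end
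and measures one average of the depth. The data may be arbitrarily large and may contain dry zones.
The closed loop system has global solutions, and the estimate is robust to errors in the inflow.
\end{abstract}
\tableofcontents

\section{Generalities and earlier results.}

The Saint-Venant equations are the system of conservation laws
\begin{equation}\label{eq:SV}
\partial_tU+\partial_xf(U)=0,\qquad U=(h,m)=(h,hu),\qquad f(U)=\Big(hu,\ hu^2+\frac{h^2}{2}\Big).
\end{equation}
They govern the depth $h\geq0$ and the velocity $u$ of water in a horizontal channel without
friction, gravity being normalized to $1$. Their stationary shocks are the hydraulic jumps, across
which a supercritical flow ($u>\sqrt h$) becomes subcritical ($|u|<\sqrt h$).

Smooth solutions of \eqref{eq:SV} usually develop shocks. For arbitrary bounded data, Lions,
Perthame and Souganidis \cite{LPS} constructed global entropy solutions in the sense of \cite{LPT}.
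Their construction gives no $BV$ bound, no lower bound on the depth and no uniqueness.

Asymptotic stabilization consists in choosing the boundary data as a function of the current state,
so that a given equilibrium becomes stable and attractive. For classical solutions we refer to the
book \cite{BC}. For entropy solutions and a constant equilibrium, scalar laws are treated in
\cite{P13,BLDPB}, and global results for scalar laws coupled through the boundary are proved in
\cite{BCH}. For $2\times2$ systems, feedback laws are obtained in \cite{CEGGP,CDGM} for data of
small total variation. Open loop results can be found in \cite{BrC,Glass}.

When the equilibrium is a shock there are two kinds of results. Perrollaz \cite{P18} stabilized a
stationary shock of a convex scalar law, for all $BV$ data, with one boundary control and one
averaged measurement. His proof rests on the comparison principle and on scalar generalized
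characteristics. Bastin, Coron, Hayat and Shang treated Burgers' equation \cite{BCHS1} and then the
hydraulic jump \cite{BCHS2}; see \cite{CDSY} for a traffic model. They reach any decay rate, but
only for solutions made of a single shock between two small $H^2$ perturbations. Their controls act
at both ends and use measurements taken at the shock.

In this paper we prove a global theorem, in the class of entropy solutions, for the hydraulic jump.

\section{Discussion of the problem and of the proof}

Let $U_-$ and $U_+$ be the states upstream and downstream of the jump. With these two states as
boundary data, the jump is stationary wherever it stands. No position is then asymptotically stable,
so a feedback is needed.

Let $Y_\sigma$ be the state joined to $U_-$ by a shock of speed $\sigma$. If $Y_\sigma$ is imposed
downstream, we expect the jump to end up moving at speed $\sigma$. An excess of water indicates that
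the jump is too far upstream. We therefore take for $\sigma$ a small multiple of the measured
excess, with a saturation. This adapts the feedback of \cite{P18}.

The proof uses a Lyapunov functional of the form
$$W=\min_{x\in[0,L]}\Big(\int_0^x(\text{entropy relative to }U_-)
+\int_x^L(\text{entropy relative to }Y_\sigma)+\text{const}\cdot(x-\alpha)^2\Big),$$
where $\alpha$ is the desired position. Giving the two sides of a shock very different weights is the
$a$-contraction method of Kang and Vasseur \cite{KV}, which builds on \cite{LV}. Obtaining decay from
weights that depend on the position is the idea of \cite{CAB}. Four difficulties arise.
\begin{enumerate}
\item In \cite{LV,KV} the point $x$ follows a differential inclusion. This requires a strong trace
property which is not known for the solutions of \cite{LPS}; see the discussion in \cite{Krupa}.
Our minimizers obey a dichotomy. Either they lie on countably many Lipschitz curves, where averaged
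traces suffice, or the solution is nearly constant around them, and $W$ decreases at a fixed rate.
\item Large waves travel in both directions, so the usual weights give no decay. Upstream we use an
interaction functional of Bony's type \cite{Bony}. Downstream we construct an entropy whose flux has
a sign on a given bounded set of states.
\item The jump may leave the channel through either end, and it must be brought back.
\item The boundary conditions must survive the passage to the limit in the existence proof.
\end{enumerate}
Section~\ref{sec:main} states the result and Section~\ref{sec:def} defines the solutions.
Section~\ref{sec:exist} proves bounds and existence. Section~\ref{sec:entropies} builds the
entropies, and Section~\ref{sec:stab} proves the decay. The averaged traces are obtained in
Appendix~\ref{sec:traces}.

\section{Main result}\label{sec:main}

\begin{defi}
A state is \emph{wet} if $h>0$. The only other state is the \emph{dry} state $0$, for which we set
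$u=0$.
\begin{itemize}
\item The Riemann invariants are $z=u-2\sqrt h$ and $w=u+2\sqrt h$. For $R>0$, the set
$$\Kc_R:=\{0\}\cup\{U\text{ wet}:\ -R\leq z,\ w\leq2R\}$$
is compact and convex. A function is called \emph{bounded} if it is measurable and takes its values
in some $\Kc_R$. This means that $h$ and $u$ are bounded.
\item For $V=(H,Hv)$ wet and $s\leq v-\sqrt H$, let $S(V,s)$ be the state
\begin{equation}\label{eq:S}
h=\frac H2\Big(\sqrt{1+8(v-s)^2/H}-1\Big),\qquad m=Hv+s(h-H).
\end{equation}
For $s<v-\sqrt H$ it is the only $U\neq V$ with $f(U)-f(V)=s(U-V)$, and $(V,U)$ is an admissible
$1$-shock. For $s=v-\sqrt H$ it equals $V$.
\end{itemize}
\end{defi}

We fix $L>0$, $\alpha\in(0,L)$ and a wet state $U_-=(h_-,Q)$ with $s_-:=u_--\sqrt{h_-}>0$. We put
$$Y_\sigma:=S(U_-,\sigma),\qquad U_+:=Y_0=(h_+,Q),\qquad
\bU_x:=U_-\one_{(0,x)}+U_+\one_{(x,L)}.$$
Then $h_+>h_-$ and $0<u_+<\sqrt{h_+}$. The target is $\bU_\alpha$, whose depth we denote by
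$\bar h$. The distance to it is measured by
$$\Nc(U):=\min_{x\in[0,L]}\big(\|U-\bU_x\|_{L^2(0,L)}+|x-\alpha|\big).$$
Note that $c\|U-\bU_\alpha\|_{L^1}\leq\Nc(U)\leq\|U-\bU_\alpha\|_{L^2}$ for some $c>0$.

\begin{defi}
Fix a Lipschitz function $\omega\geq0$ on $[0,L]$ with $\omega(0)=\omega(L)=0$ and
$\omega(\alpha)>0$. For $\epsilon>0$ we define
$$\Oc(U):=\int_0^L\omega\,(h-\bar h)\,dx,\qquad \Ac_\epsilon(y):=\epsilon\max(-1,\min(1,y)).$$
\end{defi}

The inflow is a measurable function $I(t)$, unknown to the controller, whose nominal value is $U_-$.
We write $d(t):=|I(t)-U_-|$. The closed loop system is
\begin{equation}\label{eq:closed}
\begin{cases}
\partial_tU+\partial_xf(U)=0,& t>0,\ 0<x<L,\\
U(t,0)\text{ ``=''}\ I(t),\\
U(t,L)\text{ ``=''}\ Y_{\sigma(t)},&\sigma(t):=\Ac_\epsilon(\Oc(U(t,.))),\\
U(0,.)=U^0.
\end{cases}
\end{equation}
Its entropy solutions are defined in Definition~\ref{def:sol}.

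\begin{theo}\label{thm:main}
There is $R_0>0$ such that for every $R\geq R_0$ one can find $\epsilon_0>0$ with the following
property. For each $\epsilon\in(0,\epsilon_0]$ there are $M,\gamma>0$ such that, whenever
$d\leq\epsilon_0$:
\begin{enumerate}[(a)]
\item For every bounded $U^0$, system \eqref{eq:closed} has a global entropy solution.
\item If $U^0$ takes its values in $\Kc_R$, every entropy solution satisfies
\begin{equation}\label{eq:main}
\forall t\geq0,\qquad \Nc(U(t,.))\leq Me^{-\gamma t}\Nc(U^0)
+M\Big(\int_0^te^{-2\gamma(t-r)}d(r)^2dr\Big)^{1/2}.
\end{equation}
\item For any bounded $U^0$, however large, every entropy solution takes its values in $\Kc_R$ for
$t\geq52L/R$. For these times \eqref{eq:main} holds with $\Nc(U^0)$ replaced by $1$.
\end{enumerate}
\end{theo}

\begin{rema}
\begin{itemize}
\item For the nominal inflow, one fixed feedback thus drives every entropy solution to $\bU_\alpha$
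exponentially in $L^1$, with constants independent of the initial datum.
\item The Froude number $u_-/\sqrt{h_-}>1$ is arbitrary, and the support of $\omega$ may be any small
neighbourhood of $\alpha$.
\item We do not prove uniqueness for general data; the estimates hold for all solutions. The rate
$\gamma$ is of order $\epsilon$, so the arbitrary rates of the local theorem \cite{BCHS2} are not
recovered.
\end{itemize}
\end{rema}

\section{Entropy solutions and boundary conditions}\label{sec:def}

Following \cite{LPT}, for a continuous function $\psi$ we set
$$\chi(\xi,U):=\frac1{2\pi}\sqrt{(4h-(\xi-u)^2)_+},\qquad \eta_\psi:=\int\psi\chi\,d\xi,\qquad
q_\psi:=\int\frac{\xi+u}2\,\psi\chi\,d\xi.$$
These are the weak entropy pairs. They are continuous on $\Kc_R$, where they depend only on the
restriction of $\psi$ to $[-R,2R]$. If $\psi$ is convex, so is $\eta_\psi$ \cite{LPT}. The choices
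$\psi=1,\xi$ give back $(U,f)$, and $\psi=\xi^2/2$ gives the energy. A bounded $U$ is an
\emph{entropy solution of \eqref{eq:SV}} in an open set if
$$\mu_\psi:=-\partial_t\eta_\psi(U)-\partial_xq_\psi(U)\geq0\qquad
\text{for all convex }\psi\in\Cc^2(\R).$$
Writing $\mu:=\mu_{\xi^2/2}$, we then have $|\mu_\psi|\leq\sup_{[-R,2R]}|\psi''|\,\mu$ for every
$\psi\in\Cc^2$, if $U$ takes its values in $\Kc_R$. The solution has the initial datum $U^0$ if,
for convex $\psi$,
\begin{equation}\label{eq:weak}
\iint\eta_\psi(U)\partial_t\phi+q_\psi(U)\partial_x\phi\,dxdt+\int\eta_\psi(U^0)\phi(0,x)dx\geq0
\end{equation}
for all test functions $\phi\geq0$ vanishing near the lateral boundary. We use two known results.

\begin{theo}[\cite{LPS}]\label{thm:LPS}
\begin{enumerate}[(i)]
\item For data with values in $\Kc_R$, the Cauchy problem on $\R$ has a global entropy solution with
values in $\Kc_R$.
\item A sequence of entropy solutions in an open set, with values in $\Kc_R$, is relatively compact
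in $L^1_{loc}$.
\end{enumerate}
\end{theo}
Statement (ii) is the reduction of Young measures proved in \cite{LPS}, which is a local argument.
For Riemann data one may take in (i) the classical self-similar solution \cite{Daf}. The next
proposition is proved in the Appendix.

\begin{prop}\label{prop:trace}
Let $U$ be an entropy solution in $(0,+\infty)\times(0,L)$, and let $X$ be a Lipschitz function with
values in $[0,L)$. For almost every $t$ there is a state $U_r(t)$ such that, as $r\to0^+$,
$$U(t+r\tau,X(t)+ry)\to U_r(t)\qquad\text{in }L^1_{loc}(\{(\tau,y):y>\dot X(t)\tau\}).$$
The weak normal trace of $(\eta_\psi,q_\psi)(U)$ on the right of $X$ is
$(q_\psi-\dot X\eta_\psi)(U_r)$. If $X$ takes its values in $(0,L]$, the same holds on the left, with
a state $U_l(t)$.
\end{prop}

In particular $U(t,0^+)$ and $U(t,L^-)$ are defined. For $V$ wet, the pair relative to $V$ is
\begin{align*}
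\eta_\psi(U|V)&:=\eta_\psi(U)-\eta_\psi(V)-\nabla\eta_\psi(V)\cdot(U-V),\\
q_\psi(U|V)&:=q_\psi(U)-q_\psi(V)-\nabla\eta_\psi(V)\cdot(f(U)-f(V)).
\end{align*}
For a supercritical state $I$, a state is called \emph{drowned} if it has the same discharge $m$ as
$I$ and is at least as deep as $S(I,0)$. We let $\Bc(I)$ consist of $I$ and the drowned states.

\begin{defi}\label{def:sol}
An entropy solution of \eqref{eq:closed} is a bounded function on $(0,+\infty)\times(0,L)$ which
satisfies \eqref{eq:weak} and, for almost every $t$,
\begin{gather}
U(t,0^+)\in\Bc(I(t)),\label{eq:left}\\
q_\psi(U(t,L^-)|Y_{\sigma(t)})\geq0\qquad\text{for all convex }\psi\in\Cc^2(\R).\label{eq:right}
\end{gather}
\end{defi}

\begin{rema}
Condition \eqref{eq:left} always prescribes the discharge. It prescribes the depth too, unless the
jump has reached the inlet. Condition \eqref{eq:right} is that of Dubois and LeFloch \cite{DL}. It
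holds for the value at $0^-$ of any self-similar entropy solution with right state $Y_\sigma$, as one
sees by integrating the relative entropy inequality over $x\geq0$.
\end{rema}

We take $U$ weakly continuous in time. Since $\frac d{dt}\Oc(U)=\int\omega'm\,dx$, the function
$\sigma$ is Lipschitz. Let $\Tc$ be the set of Lebesgue points of $t\mapsto U(t,.)\in L^1$. The
measure $\mu$ is finite on $(0,T)\times(0,L)$, because the energy and its flux are bounded. For
$t<t'$ in $\Tc$ and $\phi$ Lipschitz we have Green's formula
\begin{equation}\label{eq:green}
\Big[\int_0^L\eta_\psi\phi\,dx\Big]_t^{t'}=\iint(\eta_\psi\partial_t\phi+q_\psi\partial_x\phi)
-\int_t^{t'}\big[q_\psi\phi\big]_{0^+}^{L^-}-\iint\phi\,d\mu_\psi.
\end{equation}

For $V=(H,Hv)$ and $y:=u-v$, the relative pairs of $\psi=\xi^2/2$ and of $\psi=(\xi-v)^3$ are
\begin{equation}\label{eq:pairs}
\begin{aligned}
e_V&=\tfrac12hy^2+\tfrac12(h-H)^2,& j_V&=ve_V+\tfrac12hy^3+h(h-H)y,\\
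\te_V&=hy^3+3h(h-H)y,\quad& \tj_V&=v\te_V+hy^4+(\tfrac92h-3H)hy^2+(h+\tfrac H2)(h-H)^2.
\end{aligned}
\end{equation}
The first pair also makes sense for $V=0$. For $U,V\in\Kc_R$ we have $e_V(U)\geq c|U-V|^2$ and
$|j_V|+|\te_V|+|\tj_V|\leq Ce_V$. If $H$ stays away from $0$, we also have $e_V(U)\leq C|U-V|^2$.
Taking $V=U^0(x)$, the energy inequality \eqref{eq:weak} and weak continuity show that
$U(t,.)\to U^0$ in $L^2$ as $t\to0$ in $\Tc$. Finally, at fixed $m$,
\begin{equation}\label{eq:dj}
\partial_hj_V(h,m)=(u-v)(h-u^2).
\end{equation}

The following form of an identity of Lax is taken from \cite{LV}.

\begin{lemm}\label{lem:hug}
Let $V=(H,Hv)$ be wet, $S_s:=S(V,s)$ and $k(s):=e_{S_s}(V)$. For $s<v-\sqrt H$ we have $k'(s)<0$,
and the velocity of $S_s$ increases with $s$. For $s,\sigma\leq v-\sqrt H$,
$$(j_{S_\sigma}-se_{S_\sigma})(S_s)=\int_\sigma^s(k(r)-k(\sigma))\,dr.$$
\end{lemm}
\begin{proof}
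By \eqref{eq:S}, both $h-H$ and $v-u=(v-s)(1-H/h)$ are positive with negative derivative in $s$.
This gives the first assertions. Differentiating the Rankine--Hugoniot relation gives
$(f'(S_s)-s)\partial_sS_s=S_s-V$. With $\eta$ the energy, the derivative in $s$ of the left-hand side
is therefore
$$(\nabla\eta(S_s)-\nabla\eta(S_\sigma))\cdot(S_s-V)-e_{S_\sigma}(S_s)=k(s)-k(\sigma).$$
Both sides vanish at $s=\sigma$.
\end{proof}

\begin{lemm}\label{lem:B}
Let $I=(H,Hv)$ be supercritical. Drowned states satisfy $j_I\leq j_I(S(I,0))<0$, and
$$\Bc(I)=\{U:\ f_1(U)=f_1(I),\ f_2(U)\geq f_2(I),\ j_I(U)\leq0\}.$$
\end{lemm}
\begin{proof}
Lemma~\ref{lem:hug} with $\sigma=v-\sqrt H$ and $s=0$ gives $j_I(S(I,0))<0$. The two conditions on
$f$ mean that $m=Hv$, and that either $U$ is drowned or $h\leq H$. By \eqref{eq:dj}, $j_I$ is
strictly decreasing in $h$ on each of these two ranges. In particular it is positive for $h<H$.
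\end{proof}

\section{Bounds and existence}\label{sec:exist}

Fix $\epsilon_1\in(0,s_-)$ such that all states with $|I-U_-|\leq\epsilon_1$ are wet and
supercritical. Choose $R_0$ such that, for these $I$ and for $|\sigma|\leq\epsilon_1$, the states $I$
and $Y_\sigma$ are interior to $\Kc_{R_0}$, and all drowned states have $0<u\leq R_0/2$. From now on
$\epsilon,d\leq\epsilon_1$.

\begin{prop}\label{prop:bounds}
Let $R\geq R_0$ and let $U$ be an entropy solution of \eqref{eq:closed}. Then $U(t,.)$ takes its
values in $\Kc_R$ for $t\geq52L/R$. If $U^0$ takes its values in $\Kc_R$, this holds for all
$t\geq0$.
\end{prop}
\begin{proof}
\begin{itemize}
\item Let $(\eta^\pm,q^\pm)$ be the pairs of $\psi^-=(-R-\xi)_+^3$ and $\psi^+=(\xi-2R)_+^3$. A wet
state has $\eta^-=0$ exactly when $z\geq-R$, and $\eta^+=0$ exactly when $w\leq2R$. Both pairs vanish
near $Y_\sigma$, so \eqref{eq:right} gives $q^\pm(U(t,L^-))\geq0$. They also vanish at $I$.

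A drowned state has $q^-\leq0$ since $u\leq R/2$. Hence $\int\eta^-dx$ is nonincreasing, and the
bound $z\geq-R$ is preserved. While this bound holds, a drowned trace has $w=2u-z\leq2R$, so
$\int\eta^+dx$ is nonincreasing as well. This proves the second assertion.
\item Suppose that $U$ takes its values in $\Kc_{4R/3}$ for $t\geq t_0$. If $\psi^-\chi\neq0$, then
$\xi<-R$ and $u\leq5R/6$. Thus $q^-\leq-\frac R{12}\eta^-$. Formula \eqref{eq:green} with
$\phi=(x-L+R(t-t_0)/12)_+$ gives $\eta^-=0$ for $t\geq t_1:=t_0+12L/R$.

After $t_1$, $\psi^+\chi\neq0$ implies $\xi>2R$ and $u>0$, so $q^+\geq R\eta^+$. The choice
$\phi=(R(t-t_1)-x)_+$ gives $\eta^+=0$ for $t\geq t_0+13L/R$.
\item We apply this with $(4/3)^nR$ in place of $R$, for $n$ decreasing to $0$. The total time is at
most $\sum_{n\geq0}13(3/4)^nL/R=52L/R$.\qedhere
\end{itemize}
\end{proof}

\begin{prop}\label{prop:exist}
For every bounded $U^0$, system \eqref{eq:closed} has an entropy solution.
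\end{prop}
\begin{proof}
Take $R\geq R_0$ such that $U^0$ takes its values in $\Kc_R$.
\begin{itemize}
\item We first solve the problem at the inlet for constant $I$ and a constant datum $V\in\Kc_R$. If
the Riemann solution for $(I,V)$ has no negative speed, its trace at $0^+$ is $I$ or $S(I,0)$, and we
keep it.

Otherwise $V$ is wet and the middle state is $S(I,s)$ with $s<0$. This state is deeper than $S(I,0)$
and has a smaller discharge. The left states joined to $V$ by a $2$-wave form a curve, parametrized
by $h$, on which $z\geq z(V)$ and $u$ increases to $+\infty$. This curve therefore contains a drowned
state $B$. We have $B\in\Kc_R$ because $w=2u-z$. The $2$-wave $(B,V)$ has positive speeds because
$u(B)>0$, and we take it as the solution.

\item Let $\Lambda$ bound the wave speeds and the ratios $|j_V|/e_V$ in $\Kc_R$. For small $\delta$
put $t_n=n\delta/(2\Lambda)$. At time $t_n$ we compute $\sigma_n$ from the current state, and we let
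$I_n$ be the mean of $I$ over $(t_n,t_{n+1})$. We replace the state by its means $V_0$ on
$(0,\delta)$ and $V_L$ on $(L-\delta,L)$. We extend it to $\R$ by these constants and apply
Theorem~\ref{thm:LPS}(i).

By the relative energy inequality, until $t_{n+1}$ the solution equals $V_0$ for $x<\delta/2$ and
$V_L$ for $x>L-\delta/2$. In the first zone we substitute the inlet solution for $(I_n,V_0)$. In the
second we substitute the Riemann solution for $(V_L,Y_{\sigma_n})$ centred at $L$. This defines
$U^\delta$, with values in $\Kc_R$. Its traces satisfy \eqref{eq:left} and \eqref{eq:right} with
$I_n$ and $\sigma_n$.

\item $U^\delta$ is an entropy solution for $\delta<x<L-\delta$, since convex entropies are weakly
lower semicontinuous at the times $t_n$. By Theorem~\ref{thm:LPS}(ii) a subsequence converges in
$L^1_{loc}$ to a function $U$ satisfying \eqref{eq:weak}. We may assume that the step functions
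$\sigma_n$ and $I_n$ converge almost everywhere to $\Ac_\epsilon(\Oc(U))$ and $I$, and that the
traces generate Young measures $\nu^0_t$ and $\nu^L_t$. These are carried by the states satisfying
\eqref{eq:left} and \eqref{eq:right} respectively.

Now allow $\phi\geq0$ not to vanish at $x=0,L$. By Jensen's inequality each averaging produces an
error at most $C\delta^2$ in the entropy inequality, so the total error is $O(\delta)$. We pass to
the limit and then concentrate $\phi$ at the boundary. For convex $\psi$ this gives
$$q_\psi(U(t,0^+))\leq\langle\nu^0_t,q_\psi\rangle,\qquad
q_\psi(U(t,L^-))\geq\langle\nu^L_t,q_\psi\rangle,$$
with equality for affine $\psi$. By density the exceptional set of times does not depend on $\psi$.
Condition \eqref{eq:right} follows, and so does \eqref{eq:left} by Lemma~\ref{lem:B}.\qedhere
\end{itemize}
\end{proof}

\section{Entropies on the two sides of the jump}\label{sec:entropies}

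We fix $R\geq R_0$. All states lie in $\Kc_R$, and $|\sigma|$ and $d=|I-U_-|$ are as small as needed.
The letters $c,C$ denote positive constants depending only on $R$ and on the data of
Section~\ref{sec:main}. In \eqref{eq:pairs} we use the subscripts $-$ and $\sigma$ for $V=U_-$ and
$V=Y_\sigma$.

By Lemma~\ref{lem:hug} we have $(j_0-s_-e_0)(U_-)<0$. We can thus fix $s_0\in(0,s_-)$ and $c_0>0$
with
\begin{equation}\label{eq:s0}
(j_0-s_0e_0)(U_-)=-2c_0.
\end{equation}

\begin{lemm}\label{lem:up}
For small $\kappa_1>0$, the pairs
$$(a,q_a):=(e_-,j_-)+\kappa_1(\te_-,\tj_-),\qquad(b,q_b):=(e_-,j_-)-\kappa_1(\te_-,\tj_-)$$
are relative pairs of convex functions $\psi$, and they have the following properties.
\begin{enumerate}[(i)]
\item $e_-/2\leq a,b\leq2e_-$, and $q_a,q_b\leq Cd^2$ on $\Bc(I)$.
\item $D:=bq_a-aq_b$ is positive except at $U_-$.
\item $q_b-s_0b\geq ce_-$ near $U_-$, and $q_b-s_0b+KD\geq ce_-$ on $\Kc_R$ for some $K>0$.
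\end{enumerate}
\end{lemm}
\begin{proof}
Convexity on $[-R,2R]$ and the bounds on $a,b$ are clear. The fluxes are $O(d^2)$ at $I$. They are
negative on drowned states, by Lemma~\ref{lem:B} and continuity.

With $H=h_-$ and $y=u-u_-$, expanding \eqref{eq:pairs} gives
$$\frac{2D}{\kappa_1}=4(e_-\tj_--\te_-j_-)=h(h^2+2H^2)y^4-h(h+5H)(h-H)^2y^2+(2h+H)(h-H)^4.$$
As a quadratic form in $(y^2,(h-H)^2)$, this has discriminant $-h(h-H)^2(7h+8H)$. It is therefore
positive when $h\notin\{0,H\}$. It equals $H^5$ for $h=0$ and $3H^3y^4$ for $h=H$. This proves (ii).

Finally $j_--s_0e_-\geq(\min(u,u_-)-\sqrt h-s_0)e_-$, which gives the first part of (iii). The second
follows from (ii) by compactness.
\end{proof}

We fix $\Lambda\geq\max(1,s_0)$ which bounds $|q_a|/a$, $|q_b|/b$ and the Lipschitz constant of $f$
on $\Kc_R$.

For the downstream side we need a kernel supported where $\chi$ vanishes. For $U$ wet put
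$$n(\xi,U):=\frac{|\xi-u|}{\sqrt{(\xi-u)^2-4h}}\one_{\xi\notin[z,w]},\qquad
\lambda(\xi,U):=\begin{cases}\frac{\xi+u}2&\text{if }\xi\in[z,w],\\
\xi-\frac{2h}{\xi-u}&\text{otherwise.}\end{cases}$$
For the dry state put $n=1$ and $\lambda=\xi$. In all cases $|\lambda-\xi|\leq\sqrt h$.

\begin{lemm}\label{lem:kernel}
\begin{enumerate}[(i)]
\item For $\mathrm{Im}\,\xi>0$ let $\psi(r)=2(\xi-r)^{-2}$, $N(\xi,U):=1+\eta_\psi(U)$ and
$J(\xi,U):=\xi+q_\psi(U)$. Then
\begin{equation}\label{eq:dom}
|N|+|J|\leq C(1+|\xi|)(1+|\xi-z|^{-1/2}+|\xi-w|^{-1/2}).
\end{equation}
At real points $\xi\neq z,w$, the boundary values are $N=n+2\pi i\,\partial_\xi\chi$ and
$J=\lambda n+2\pi i\,\partial_\xi(\lambda\chi)$.
\item For $G\in\Cc^\infty_c(\R)$, the pair $(\int Gn\,d\xi,\int G\lambda n\,d\xi)$ differs by
constants from a pair $(\eta_\psi,q_\psi)$ with $\psi$ smooth.
\item If $\xi>0$ and $z>-3\xi$, then $\lambda>0$. If $\xi<0$ and $w<-3\xi$, then $\lambda<0$.
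\end{enumerate}
\end{lemm}
\begin{proof}
Let $\varrho=\sqrt{(\xi-u)^2-4h}$, with $\varrho\sim\xi$ at infinity. The Cauchy transform of the
semicircle law gives
$$\int\frac{\chi(r,U)}{\xi-r}dr=\frac{\xi-u-\varrho}2,\qquad
\int\frac{r+u}2\,\frac{\chi(r,U)}{\xi-r}dr=\frac{(\xi+u)(\xi-u-\varrho)}4-\frac h2.$$
Differentiating in $\xi$ we find
$$N=\partial_\xi\varrho=\frac{\xi-u}\varrho,\qquad
J=\partial_\xi\frac{(\xi+u)\varrho}2=\xi N-\frac{2h}\varrho.$$
The bound follows from $N^2-1=4h/\varrho^2=\sqrt h\,((\xi-w)^{-1}-(\xi-z)^{-1})$. The boundary value
of $\varrho$ is $2\pi i\chi$ on $(z,w)$ and is real elsewhere. This proves (i).

For (ii), integrate the real parts of $N(\xi+iy,U)$ and $J(\xi+iy,U)$ against $G$ and let $y\to0$.
We obtain $\psi(r)=2\,\mathrm{p.v.}\int G'(\xi)(\xi-r)^{-1}d\xi$, which is smooth.

For (iii), we have $\lambda\geq\xi$ if $\xi<z$. If $\xi\in[z,w]$, then $u\geq(z+\xi)/2$. If $\xi>w$,
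then $\sqrt h\leq(\xi-z)/4$. In the last two cases $\lambda\geq(3\xi+z)/4$. The second assertion is
symmetric.
\end{proof}

\begin{lemm}\label{lem:flux}
There is a pair $(\eta_*,q_*)$ which vanishes near $U_+$, differs by constants from a pair
$(\eta_\psi,q_\psi)$ with $\psi\in\Cc^2$, and satisfies $\tj_\sigma+q_*\geq ce_\sigma$ on $\Kc_R$.
\end{lemm}
\begin{proof}
Let $\Uc_\delta:=\{|z-z_+|\leq\delta,\ |w-w_+|\leq\delta\}$. The quadratic part of $\tj_V$ at $V$ is
$$\tfrac32H\big(Hy^2+2vy(h-H)+(h-H)^2\big),$$
which is positive definite when $v^2<H$. Hence $\tj_V(U)\geq c|U-V|^2$ for $U,V\in\Uc_\delta$, if
$\delta$ is small. Since $0<-z_+<w_+<-3z_+$, we may also assume that $k:=w_++\delta$ is smaller than
both $3(w_+-2\delta)$ and $-3(z_++2\delta)$.

Take smooth functions $G_1,G_2\geq0$, positive exactly on $(z_++\delta,z_++2\delta)$ and on
$(w_+-2\delta,w_+-\delta)$ respectively. Let $\psi_1=(\xi-k)_+^3-(-\xi-k)_+^3$, and consider the
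fluxes
$$q_1:=q_{\psi_1},\qquad q_2:=\int(G_2-G_1)\lambda n\,d\xi-\int(z_+-\delta-\xi)_+^3\lambda\chi\,d\xi.$$
They vanish on $\Uc_\delta$, and so do the corresponding entropies.

The function $\psi_1$ is odd and nondecreasing, and $\chi$ is even about $u$. So
$u\int\psi_1\chi\geq0$ and $2q_1\geq\int\xi\psi_1\chi\geq0$. Moreover $q_1=0$ forces $U$ to be dry or
$[z,w]\subset[-k,k]$. For such states, Lemma~\ref{lem:kernel}(iii) shows that each of the three terms
of $q_2$ is nonnegative. All three vanish only if $U$ is wet, $w\geq w_+-\delta$ and
$|z-z_+|\leq\delta$, that is, only if $U\in\Uc_\delta$.

Let $F$ be $\Kc_R$ minus the interior of $\Uc_{\delta/2}$. By compactness, $\tj_0+A_2q_2>0$ on
$F\cap\{q_1=0\}$ for large $A_2$. Then $\tj_0+A_2q_2+A_1q_1>0$ on $F$ for large $A_1$. We take
$q_*=A_1q_1+A_2q_2$. The inequality on $F$ persists for small $\sigma$. On $\Uc_{\delta/2}$ we have
$q_*=0$ and $\tj_\sigma\geq ce_\sigma$.
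\end{proof}

For $x\in[0,L]$ we now define
$$(g,q_g):=(e_\sigma,j_\sigma)-\kappa x\,(\te_\sigma+\eta_*,\ \tj_\sigma+q_*).$$

\begin{lemm}\label{lem:down}
For small $\kappa>0$, $(g,q_g)$ is the pair relative to $Y_\sigma$ of a convex function $\psi$, and
the following hold.
\begin{enumerate}[(i)]
\item $e_\sigma/2\leq g\leq2e_\sigma$ and $|\partial_\sigma g|\leq C\sqrt{e_\sigma}$.
\item $q_g-s_0g\leq-c_0+Ce_-$.
\item If $V$ is near $U_-$, $-\Lambda\leq s\leq s_0$ and $U=S(V,s)\in\Kc_R$, then
$$(q_g-sg)(U)\leq-c(s-\sigma)^2+Ce_-(V).$$
\end{enumerate}
\end{lemm}
\begin{proof}
Convexity is clear, and $|g-e_\sigma|+|q_g-j_\sigma|\leq C\kappa e_\sigma$. The function
$\partial_\sigma g$ is bounded, smooth near $Y_\sigma$, and zero at $Y_\sigma$. This gives (i). By
\eqref{eq:s0}, $q_g-s_0g\leq-c_0$ in a fixed neighbourhood of $U_-$, which gives (ii).

For (iii), let $F=j_\sigma-se_\sigma$ and $r=|V-U_-|$. Lemma~\ref{lem:hug} gives
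$F(Y_s)\leq-c(s-\sigma)^2$. We have $|U-Y_s|\leq Cr$, and $\nabla F$ vanishes at $Y_\sigma$. Hence
$$(q_g-sg)(U)\leq-c(s-\sigma)^2+Cr(|s-\sigma|+r)+C\kappa((s-\sigma)^2+r^2),$$
with constants independent of $\kappa$. We conclude by Young's inequality.
\end{proof}

We fix such a $\kappa$. The last lemma will bring the jump back from the ends of the channel.

\begin{lemm}\label{lem:ends}
\begin{enumerate}[(i)]
\item A drowned state $U\in\Bc(I)$ satisfies
$j_\sigma(U)\leq-c\sigma^2+C\sigma^2\one_{\sigma\leq0}+Cd^2$.
\item If $\sigma<0$, and if $U$ is near $U_-$ and satisfies \eqref{eq:right}, then
$e_-(U)\geq c\sigma^2$.
\end{enumerate}
\end{lemm}
\begin{proof}
Write $Y_\sigma=(H,Hv)$.
\begin{itemize}
\item A drowned $U$ lies within $Cd$ of a state $U'=(h,Q)$ with $h\geq h_+$. By \eqref{eq:dj},
$$j_\sigma(U')=j_\sigma(U_+)+\int_{h_+}^h\Big(\frac Qr-v\Big)\Big(r-\frac{Q^2}{r^2}\Big)dr.$$
The last factor lies between two positive constants. Lemma~\ref{lem:hug} gives
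$j_\sigma(U_+)\leq-c\sigma^2$ and $Q/r-v\leq-c(r-h_+)+C|\sigma|\one_{\sigma\leq0}$. Hence
$$j_\sigma(U')\leq-c\sigma^2-c(h-h_+)^2+C\sigma^2\one_{\sigma\leq0}.$$
Since $\nabla j_\sigma(Y_\sigma)=0$, replacing $U'$ by $U$ costs at most $Cd(|\sigma|+h-h_++d)$. This
proves (i).
\item Use \eqref{eq:right} with $\psi=(k-\xi)_+^3$ and $k=z(Y_\sigma)+r$, for small $r>0$. Since
$z(U_-)>z(U_+)$, we have $q_\psi(U)=0$. Near $Y_\sigma$ we can write $\eta_\psi=(k-z)^{9/2}\Gamma$,
where $\Gamma(k,z,w)$ is smooth and positive up to $k=z$. Also $q_\psi(Y_\sigma)=O(r^{9/2})$.
Dividing by $r^{7/2}$ and letting $r\to0$ gives
$$0\leq\nabla z(Y_\sigma)\cdot(f(U)-f(Y_\sigma))\leq
\sigma\,\nabla z(Y_\sigma)\cdot(U_--Y_\sigma)+C|U-U_-|.$$
Finally $H\,\nabla z(Y_\sigma)\cdot(U_--Y_\sigma)=h_-(u_--v)+\sqrt H(H-h_-)\geq c$, which proves
(ii).\qedhere
\end{itemize}
\end{proof}

\section{Asymptotic stabilization}\label{sec:stab}

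In this section $U$ is an entropy solution of \eqref{eq:closed} with values in $\Kc_R$. Three
parameters remain to be chosen, in this order: $A\geq1$ large, $\theta\leq1$ small, and
$\epsilon_0\leq\min(1,\epsilon_1)$ small. Constants that depend on $A$ are written $C_A$. All
entropies are evaluated at $U$, with $\sigma=\sigma(t)$. We define
\begin{gather*}
p(t,x):=2L-x+K\int_0^xa\,dy\in[L,C],\\
\Phi(t,x):=A\int_0^xpb\,dy+\int_x^Lg\,dy+\frac{\theta\epsilon}2(x-\alpha)^2,\qquad
W(t):=\min_{x\in[0,L]}\Phi(t,x),\\
\Ec(t,x):=\int_0^xe_-\,dy+\int_x^Le_\sigma\,dy.
\end{gather*}

We shall twice use the following product rule. Suppose that $P\geq0$, $b\geq0$, $q_b$, $F$ and
$\partial_xP$ are bounded, with $\partial_tP\leq F$ and $\partial_tb+\partial_xq_b\leq0$. Then
\begin{equation}\label{eq:product}
\partial_t(Pb)+\partial_x(Pq_b)\leq Fb+q_b\,\partial_xP.
\end{equation}
Indeed this holds for the mollified functions, which converge boundedly almost everywhere.

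\begin{lemm}\label{lem:basic}
Let $t<t'$ be in $\Tc$. Let $\zeta_\pm$ be Lipschitz with values in $[0,1]$, and
$\zeta_-(.,L)=\zeta_+(.,0)=0$. Then
\begin{multline}\label{eq:basic}
\Big[\int_0^L(Apb\,\zeta_-+g\zeta_+)dx\Big]_t^{t'}\leq
\iint Ap\,(b\,\partial_t\zeta_-+q_b\,\partial_x\zeta_-)+g\,\partial_t\zeta_++q_g\,\partial_x\zeta_+\\
+\iint-c(\zeta_-e_-+\zeta_+e_\sigma)+C|\dot\sigma|\zeta_+\sqrt{e_\sigma}+C_Ad^2.
\end{multline}
Moreover $W-C_At$ is nonincreasing on $\Tc$. With $\vartheta(t):=t+\mu((0,t)\times(0,L))$, we have
\begin{equation}\label{eq:modulus}
|\Phi(t',x)-\Phi(t,x)|\leq C_A(\vartheta(t')-\vartheta(t)).
\end{equation}
\end{lemm}
\begin{proof}
By Lemma~\ref{lem:up}(i), $P=\int_0^xa$ satisfies $\partial_tP\leq-q_a+Cd^2$. Then
\eqref{eq:product} and Lemma~\ref{lem:up}(iii) give
$$\partial_t(pb)+\partial_x(pq_b)\leq-q_b-KD+Cd^2\leq-ce_-+Cd^2.$$
The incoming flux at $x=0$ is $2Lq_b\leq Cd^2$.

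The pair $(g,q_g)$ is a finite combination of fixed pairs and constants, with Lipschitz coefficients.
Its dissipation measure is at least $(1-C\kappa)\mu$, hence nonnegative for small $\kappa$. So
Lemmas~\ref{lem:flux} and~\ref{lem:down} give
$$\partial_tg+\partial_xq_g\leq-\kappa(\tj_\sigma+q_*)+\dot\sigma\,\partial_\sigma g
\leq-ce_\sigma+C|\dot\sigma|\sqrt{e_\sigma}.$$
The outgoing flux at $x=L$ is nonnegative by \eqref{eq:right}. This proves \eqref{eq:basic}.

Let $\zeta_\pm$ be independent of time, monotone, and tend to the indicator functions of $(0,x)$ and
$(x,L)$. We get $\Phi(t',x)\leq\Phi(t,x)+C_A(t'-t)$, and the same bound follows for $W$.

Finally, for any interval $E\subset(0,L)$ and any Lipschitz $\phi(x)$, \eqref{eq:green} gives
\begin{equation}\label{eq:slice}
\Big|\int_E\phi\,\big(\eta_\psi(U(t',.))-\eta_\psi(U(t,.))\big)dx\Big|
\leq C_\psi\|\phi\|_{W^{1,\infty}}(\vartheta(t')-\vartheta(t)).
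\end{equation}
This bounds first $p(t',x)-p(t,x)$, and then the left-hand side of \eqref{eq:modulus}.
\end{proof}

Let $x$ be a minimizer of $\Phi(t,.)$. Put $\delta:=4(\sup g+L+1)/(AL)$, where the supremum is taken
over all states and parameters. Comparing $x$ with $x-r$, and using $pb\geq Le_-/2$, we obtain for
$0<r\leq x$
\begin{equation}\label{eq:min}
\int_{x-r}^x(Apb-g)dy\leq\epsilon Lr,\qquad\int_{x-r}^xe_-\,dy\leq\frac{\delta r}2.
\end{equation}
We call a minimizer $x\in(0,L)$ \emph{sharp} if
\begin{equation}\label{eq:sharp}
\int_x^{x+r}e_-\,dy\geq\delta r\qquad\text{for all small }r>0.
\end{equation}
For each $r$, this inequality implies $\Phi(t,x+r)\geq\Phi(t,x)+r$.

\begin{lemm}\label{lem:rect}
There are countably many Lipschitz curves in $(0,L)$ such that, for almost every $t$, every sharp
minimizer at time $t$ lies on one of them.
\end{lemm}
\begin{proof}
Let $\Gamma_k$ be the set of pairs $(t,x)$ with the following properties: $t\in\Tc$;
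$|\vartheta(t')-\vartheta(t)|\leq k|t'-t|$ whenever $|t'-t|\leq1/k$; and $x\in[1/k,L-1/k]$ is a
minimizer satisfying \eqref{eq:sharp} for $r\leq1/k$. Since $\vartheta$ is differentiable almost
everywhere, it suffices to cover each $\Gamma_k$.

Let $(t,x)$ and $(t',x')$ be points of $\Gamma_k$ within distance $1/k$, with $x\leq x'$. By
\eqref{eq:modulus},
$$x'-x\leq\Phi(t,x')-\Phi(t,x)=\Phi(t,x')-\Phi(t',x')+W(t')-W(t)\leq2C_Ak|t-t'|.$$
So $\Gamma_k$ is locally contained in a Lipschitz graph.
\end{proof}

\begin{lemm}\label{lem:deriv}
Let $A$ be large and $\epsilon_0$ small. For almost every $t$ and every minimizer $x$ of $\Phi(t,.)$,
there is $s\in[-\Lambda,\Lambda]$ such that, with $\Ec=\Ec(t,x)$,
\begin{equation}\label{eq:deriv}
\dot W(t)\leq B-c\Ec+C|\dot\sigma|\sqrt\Ec+C_Ad^2+\theta\epsilon(x-\alpha)s,
\end{equation}
where
\begin{equation}\label{eq:B}
B\leq-c(s-\sigma)^2+C\sigma^2\one_{(x-\alpha)\sigma\geq0}+Cd^2.
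\end{equation}
\end{lemm}
\begin{proof}
We take $t\in\Tc$ at which $W$ (restricted to $\Tc$) and $\vartheta$ are differentiable, and which is
a Lebesgue point of $\dot\sigma$ and $d^2$. We also require that the boundary conditions hold at $t$,
and that Proposition~\ref{prop:trace} applies at $t$ to the two boundaries and to the curves of
Lemma~\ref{lem:rect}.

At such a time the traces are also seen on the time slice:
\begin{equation}\label{eq:slicetrace}
\frac1r\int_x^{x+r}\eta_\psi(U(t,y))dy\to\eta_\psi(U_r),
\end{equation}
and likewise on the left. Indeed, by \eqref{eq:slice} this mean differs by $O(\beta)$ from the mean
over $(t,t+\beta r)\times(x,x+r)$. It remains to let $r\to0$ and then $\beta\to0$.

In each case below we choose a speed $s$ and put $X(t')=x+s(t'-t)$. We apply \eqref{eq:basic} between
$t$ and $t+\tau\in\Tc$. The cutoff $\zeta_-$ decreases linearly from $1$ to $0$, and $\zeta_+$
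increases linearly from $0$ to $1$, each across a strip of width $\rho=\beta\tau$ adjacent to $X$.
After division by $\tau$, the last integral of \eqref{eq:basic} and the quadratic term of $\Phi$ give,
as $\tau\to0$, the terms of \eqref{eq:deriv} other than $B$. Note that $B\leq-c_0/2$ implies
\eqref{eq:B}.
\begin{itemize}
\item \emph{The minimizer is interior and sharp.} It lies on one of the curves. Let $s$ be the slope
of that curve, and $U_l,U_r$ the traces. By \eqref{eq:min}, \eqref{eq:sharp} and
\eqref{eq:slicetrace},
$$(Apb-g)(U_l)\leq\epsilon L,\qquad e_-(U_l)\leq\delta/2,\qquad e_-(U_r)\geq\delta.$$
So $U_l$ is near $U_-$ for large $A$, and $U_r\neq U_l$. The blow-up limit is an entropy solution.
Thus $(U_l,U_r,s)$ satisfies the Rankine--Hugoniot and entropy conditions, and $|s|\leq\Lambda$.

We use the strip $(X-\rho,X)$ for $\zeta_-$ and $(X,X+\rho)$ for $\zeta_+$. The cutoffs change $\Phi$
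by at most $C_A\rho$, and $W(t+\tau)-W(t)\leq\Phi(t+\tau,X(t+\tau))-\Phi(t,x)$. Letting $\tau\to0$
and then $\beta\to0$, we obtain \eqref{eq:deriv} with
\begin{equation}\label{eq:Bjump}
B=-Ap\,(q_b-sb)(U_l)+(q_g-sg)(U_r).
\end{equation}
If $s\leq s_0$, then $U_r=S(U_l,s)$. Lemmas~\ref{lem:up}(iii) and~\ref{lem:down}(iii) give
$$B\leq(C-cA)e_-(U_l)-c(s-\sigma)^2\leq-c(s-\sigma)^2.$$
If $s>s_0$, the entropy condition allows us to replace $U_r$ by $U_l$ in \eqref{eq:Bjump}. Hence
$$B\leq\big(-Ap(q_b-s_0b)+(q_g-s_0g)+(s-s_0)(Apb-g)\big)(U_l)\leq-c_0+C\delta+\Lambda L\epsilon
\leq-\frac{c_0}2.$$

\item \emph{The minimizer is interior and not sharp.} By \eqref{eq:min} there is a sequence $r\to0$
along which $\int_{x-r}^{x+r}e_-\,dy\leq2\delta r$. Let $\Delta$ be the triangle
$\{(t',y):t'>t,\ |y-x|<r-\Lambda(t'-t)\}$. By the choice of $\Lambda$, the pairs $(a,q_a)\one_\Delta$
and $(b,q_b)\one_\Delta$ have nonpositive divergence for $t'>t$. So $\int e_-\,dy\leq C\delta r$ on
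almost every section of $\Delta$. We apply \eqref{eq:product} to the second pair, with
$P=\int_{-\infty}^ya\one_\Delta$ and $F=-q_a\one_\Delta$. This gives
$$\iint_\Delta D\leq\int_{x-r}^{x+r}a\,dy\int_{x-r}^{x+r}b\,dy\leq C\delta^2r^2.$$

Take $s=s_0$, $\beta=A^{-1/2}$ and $\tau\in(r/(5\Lambda),r/(4\Lambda))$. We use
$\zeta_+=1-\zeta_-$, with the single strip $\Sigma=\{X-\rho<y<X\}\subset\Delta$. Up to the quadratic
term, the left-hand side of \eqref{eq:basic} is then the increment of the mean of $\Phi$ across
$\Sigma$. This mean is at least $W(t+\tau)$ at the final time. At the initial time it is at most
$W(t)+C\rho$, with $C$ independent of $A$, because $\partial_x\Phi\geq-\sup g-L$. By
Lemmas~\ref{lem:up}(iii) and~\ref{lem:down}(ii), the first integral on the right of \eqref{eq:basic}
satisfies
$$\frac1\rho\iint_\Sigma-Ap(q_b-s_0b)+(q_g-s_0g)\leq\frac1\rho\iint_\Sigma(CAD-c_0+Ce_-)
\leq\tau\Big(-c_0+C\frac{A\delta^2+\delta}\beta\Big).$$
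Since $\delta\leq C/A$, we obtain \eqref{eq:deriv} with $B=-c_0+CA^{-1/2}\leq-c_0/2$.

\item \emph{The minimizer is $0$.} Suppose first that $U(t,0^+)=I(t)$. We take $s=s_0$ and the strip
$(X,X+\rho)$ for both cutoffs. As in the first case we get \eqref{eq:Bjump}, with $U_l=U_r=I(t)$. So
$B\leq-c_0+Cd^2\leq-c_0/2$.

If the trace is drowned, we take $s=0$, $\zeta_-=0$ and the strip $(0,\rho)$. Then
$B=j_\sigma(U(t,0^+))$, and \eqref{eq:B} is Lemma~\ref{lem:ends}(i).

\item \emph{The minimizer is $L$.} By \eqref{eq:min}, $U_l=U(t,L^-)$ is near $U_-$. We take $s=0$,
$\zeta_+=0$ and the strip $(L-\rho,L)$. Then $B=-Ap\,q_b(U_l)\leq-ce_-(U_l)$. This gives
\eqref{eq:B} directly if $\sigma\geq0$, and by Lemma~\ref{lem:ends}(ii) if $\sigma<0$.\qedhere
\end{itemize}
\end{proof}

We now fix $A$, and let all constants depend on it.

\begin{lemm}\label{lem:obs}
Let $\epsilon_0$ be small. For almost every $t$ and every $x\in[0,L]$, with $y:=x-\alpha$ and
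$\Ec=\Ec(t,x)$,
$$|\sigma|\leq C\epsilon(|y|+\sqrt\Ec),\qquad y\sigma\leq-c\epsilon y^2+C\epsilon\Ec,\qquad
|\dot\sigma|\leq C\epsilon(\sqrt\Ec+\epsilon|y|).$$
The first two bounds hold for every $t$.
\end{lemm}
\begin{proof}
We have $\|U-\bU_x\|_{L^1}\leq C(\sqrt\Ec+|\sigma|)$ and
$\Oc(\bU_x)=(h_+-h_-)\int_x^\alpha\omega$. By the assumptions on $\omega$, the number
$\bar\sigma:=\Ac_\epsilon(\Oc(\bU_x))$ satisfies
$$|\bar\sigma|\leq C\epsilon|y|,\qquad y\bar\sigma\leq-c\epsilon y^2,\qquad
|\sigma-\bar\sigma|\leq C\epsilon(\sqrt\Ec+|\sigma|).$$
This gives the first bound. It follows that
$|\sigma-\bar\sigma|\leq C\epsilon(\sqrt\Ec+\epsilon|y|)$, and Young's inequality gives the second.
The third follows from $|\dot\sigma|\leq\epsilon\,|\int\omega'(m-Q)dx|\leq
C\epsilon\|U-\bU_x\|_{L^1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (a) is Proposition~\ref{prop:exist}.

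For (b), Proposition~\ref{prop:bounds} shows that $U$ stays in $\Kc_R$. We estimate the terms of
Lemma~\ref{lem:deriv} by Lemma~\ref{lem:obs}. If $y\sigma\geq0$, then $y^2\leq C\Ec$, and so
$\sigma^2\leq C\epsilon^2\Ec$. Next,
$$|\dot\sigma|\sqrt\Ec\leq C\epsilon\Ec+C\epsilon^3y^2,\qquad
\theta\epsilon ys-c(s-\sigma)^2\leq\theta\epsilon y\sigma+C\theta^2\epsilon^2y^2.$$
Altogether,
$$\dot W\leq-(c-C\epsilon)\Ec-(c\theta-C\theta^2-C\epsilon)\epsilon^2y^2+Cd^2.$$
We fix $\theta$, and then $\epsilon_0$, so that both brackets are bounded below by a positive
constant. Since $W\leq C(\Ec+\epsilon y^2)$, we obtain
$$\dot W\leq-2\gamma W+Cd^2\quad\text{almost everywhere},\qquad\gamma=c\epsilon.$$
As $W-Ct$ is nonincreasing, this inequality can be integrated between points of $\Tc$. Moreover
$W(t)\to W(0)$ as $t\to0$ in $\Tc$, because $U(t,.)\to U^0$ strongly.

The quantities $W(t)$ and $\Nc(U(t,.))^2$ are comparable, with constants depending on $\epsilon$.
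Indeed $\Phi$ is comparable to $\Ec+y^2$, and $|Y_\sigma-U_+|\leq C|\sigma|$, while $|\sigma|$ is
bounded both by $C(|y|+\sqrt\Ec)$ and by $C\Nc(U)$. This proves \eqref{eq:main} for $t\in\Tc$. It
extends to all $t$ because $\Nc$ is weakly lower semicontinuous.

For (c), Proposition~\ref{prop:bounds} gives the first assertion. We apply (b) from times of $\Tc$
decreasing to $52L/R$. Since $\Nc$ is bounded on functions with values in $\Kc_R$, the estimate
follows after enlarging $M$.
\end{proof}

\appendix
\section{A result on traces}\label{sec:traces}

Traces were obtained by blow-up for scalar laws by Vasseur \cite{V01}, for isentropic gas dynamics
with exponent $3$ by Golding \cite{Golding}, and for strictly hyperbolic, genuinely nonlinear
$2\times2$ systems by Talamini \cite{Talamini}. These theorems do not cover \eqref{eq:SV} with dry
states. We follow the plan of \cite{Talamini}, which reduces the question to a Liouville theorem in a
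half-plane and uses the potentials of complementary kernels. Here the kernels are $\chi$ and $n$.

\begin{lemm}\label{lem:two}
On the half-plane $\{y>0\}$, let $v$ and $\rho_1\geq0$ be bounded, and let $\rho_2\geq0$ be
integrable on bounded sets, with $\rho_1\rho_2=0$. Suppose that, for constants $c_1,c_2$ and all
$\phi\in\Cc^1_c(\R^2)$,
\begin{equation}\label{eq:cont}
\iint_{y>0}\rho_i(\partial_t\phi+v\,\partial_y\phi)+c_i\int\phi(t,0)dt=0,\qquad i=1,2.
\end{equation}
If $c_i\neq0$, then the other density $\rho_k$ vanishes almost everywhere.
\end{lemm}
\begin{proof}
Reversing time if necessary, we assume $c_i>0$. The function $P=-c_it+\int_0^y\rho_i$ has gradient
$(-v\rho_i,\rho_i)$, so $\rho_k\nabla P=0$.

Let $G\in\Cc^1_c(\R)$ be nonnegative. One of $\rho_k$ and $\nabla P$ is bounded and the other is
locally integrable. By mollification we may therefore use $G(P)\phi$ as a test function for $\rho_k$.
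Thus $G(P)\rho_k$ solves the same continuity equation, with boundary flux $c_kG(-c_it)$. It vanishes
for very negative $t$, since $P\geq-c_it$. As $v$ is bounded, it has bounded support at each time.
Hence, for almost every $t$,
$$\int_0^{+\infty}G(P)\rho_k\,dy=c_k\int_{-\infty}^tG(-c_it')dt'\leq\frac{|c_k|}{c_i}\int_\R G.$$
So the image of the measure $\rho_k(t,y)dy$ under $P(t,.)$ is absolutely continuous. But it is
carried by the image of $\{\partial_yP=0\}$, which is Lebesgue negligible. It is therefore zero.
\end{proof}

\begin{lemm}\label{lem:liouville}
Let $s\in\R$ and let $\nu$ be a probability measure on $\Kc_R$. Let $V$ take its values in $\Kc_R$
and satisfy, for all continuous $\psi$ and all $\phi\in\Cc^1_c(\R^2)$,
\begin{equation}\label{eq:half}
\iint_{y>0}\eta_\psi(V)\partial_t\phi+(q_\psi-s\eta_\psi)(V)\partial_y\phi
+\langle\nu,q_\psi-s\eta_\psi\rangle\int\phi(t,0)dt=0.
\end{equation}
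Then $V$ is a constant, which depends only on $\nu$ and $s$.
\end{lemm}
\begin{proof}
Identity \eqref{eq:half} also holds for constant pairs, hence for the pairs of
Lemma~\ref{lem:kernel}(ii). By \eqref{eq:dom} and Fubini's theorem, \eqref{eq:cont} holds for almost
every $\xi$ with
$$\rho_1=\chi(\xi,V),\quad\rho_2=n(\xi,V),\quad v=\lambda(\xi,V)-s,\quad
c_1(\xi)=\langle\nu,(\lambda-s)\chi\rangle,\quad c_2(\xi)=\langle\nu,(\lambda-s)n\rangle.$$
The function $F(\xi)=\langle\nu,J-sN\rangle$ is holomorphic in the upper half-plane, and
$F(\xi)\sim\xi$ at infinity. By \eqref{eq:dom}, $(\xi+i)^{-3}F$ is a nonzero element of the Hardy
space $H^1$. Its boundary values are therefore nonzero almost everywhere \cite{Duren}.

By Lemma~\ref{lem:kernel}(i), $c_1$ is absolutely continuous and the boundary value of $F$ is
$c_2+2\pi ic_1'$. Since $c_1'=0$ almost everywhere on $\{c_1=0\}$, we have $c_2\neq0$ almost
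everywhere on that set.

We apply Lemma~\ref{lem:two} for almost every $\xi$. If $c_1(\xi)\neq0$, then $n(\xi,V)=0$ almost
everywhere. If $c_1(\xi)=0$, then $\chi(\xi,V)=0$ almost everywhere. So at almost every point the
interval $(z(V),w(V))$, which is empty for the dry state, coincides with $\{c_1\neq0\}$ up to a null
set. This determines $V$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:trace}]
We treat the right side. Let $\Omega=\{X(t)<x<L\}$, and let $\phi$ be compactly supported in
$\{t>0,\ x<L\}$. We test $\mu_\psi$ with $\phi\min(1,(x-X)_+/\rho)$ and let $\rho\to0$. Along a
subsequence, the values of $U$ in the strip $(X,X+\rho)$ generate probability measures $\nu_t$ on
$\Kc_R$. With $T_\psi(t):=\langle\nu_t,q_\psi-\dot X\eta_\psi\rangle$ we get
$$\iint_\Omega(\eta_\psi\partial_t\phi+q_\psi\partial_x\phi)+\int T_\psi(t)\phi(t,X(t))dt
=\iint_\Omega\phi\,d\mu_\psi.$$

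Almost every $t$ has the following three properties. The curve $X$ is differentiable at $t$. The
time $t$ is a Lebesgue point of $T_\psi$ for every monomial $\psi$. The mass of $\mu|_\Omega$ in the
ball of radius $r$ centred at $(t,X(t))$ is $o(r)$. The last property holds because $\mu|_\Omega$ is
locally finite and gives no mass to the curve.

At such a time the rescaled functions are relatively compact, by Theorem~\ref{thm:LPS}(ii). In the
frame moving at speed $s=\dot X(t)$, every limit satisfies \eqref{eq:half} with $\nu=\nu_t$. This
holds for polynomials $\psi$, and by density for all continuous $\psi$. By
Lemma~\ref{lem:liouville} all the limits are equal to the same constant $U_r(t)$. Inserting this
constant in \eqref{eq:half} gives $T_\psi(t)=(q_\psi-s\eta_\psi)(U_r(t))$.
\end{proof}

\end{document}
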